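\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm,hyperref}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\D}{\mathrm{D}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bj}{\bm{j}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\RR}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
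\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Two phase micropolar fluid flow with nonlocal energies: Sharp nonlocal-to-local rates, weak-strong uniqueness and nonpolar limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the nonlocal-to-local convergence for a Navier--Stokes--Cahn--Hilliard system describing two micropolar fluids with unmatched densities. In two and three dimensions, every weak solution of the nonlocal model approaches a regular solution of the local model, in the energy norm, at a rate given by one moment of the kernel. For kernels of width $\kappa$ the rate is $\kappa$ in a bounded domain and $\kappa^2$ on the torus, and we prove matching lower bounds. These exponents are twice those previously obtained for matched densities. For a fixed kernel and the logarithmic potential in two dimensions, we prove weak-strong uniqueness without assuming that the initial datum is separated from the pure phases, and we obtain the optimal rate in the nonpolar limit.
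\end{abstract}

\section{Introduction}
The state of a micropolar fluid \cite{Eringen} is described by a velocity $\bu$ and a micro-rotation $\bo$. For a mixture of two such fluids with densities $\overline\rho_1,\overline\rho_2>0$, phase field $\phi$ and chemical potential $\mu$, Chan and Lam \cite{CL1,CL2} study the system
\begin{subequations}\label{model}
\begin{align}
&\div\bu=0,\qquad \pd_t\phi+\bu\cdot\nabla\phi=\div(m\nabla\mu),\\
&\pd_t(\rho\bu)+\div(\bj\otimes\bu)-\div(2\eta\D\bu+2\eta_r\W\bu)+\nabla p=\mu\nabla\phi+2\curl(\eta_r\bo),\\
&\pd_t(\rho\bo)+\div(\bj\otimes\bo)-\div\big(c_0(\div\bo)\mathbb I+2c_d\D\bo+2c_a\W\bo\big)=2\eta_r(\curl\bu-2\bo).\label{model:w}
\end{align}
\end{subequations}
Here $\D$ and $\W$ are the symmetric and antisymmetric parts of the gradient, the mobility $m$ and the viscosities $\eta,\eta_r,c_0,c_d,c_a$ depend on $\phi$, and
\[
\rho(\phi)=\tfrac{\overline\rho_1+\overline\rho_2}{2}+\tfrac{\overline\rho_1-\overline\rho_2}{2}\phi,\qquad \bj=\rho(\phi)\bu-\rho' m(\phi)\nabla\mu .
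\]
Given a singular potential $F$, the system is closed by one of the relations
\begin{align}
\mu&=-\Delta\phi+F'(\phi),\label{mu:loc}\\
\mu&=L\phi+F'(\phi),\qquad L\phi(x):=\int_\Omega K(x-x')(\phi(x)-\phi(x'))\,dx'.\label{mu:nloc}
\end{align}
Following \cite{CL2} we speak of the MAGG model and the nMAGG model, respectively. They are posed on the torus, or in a bounded domain with $\bu=\bm 0$, $\bo=\bm 0$, $\pd_{\bn}\mu=0$ and, for \eqref{mu:loc}, $\pd_{\bn}\phi=0$ on $\pd\Omega$. For $\eta_r=0$ and $\bo=\bm0$ they become the model of Abels, Garcke and Gr\"un (AGG) \cite{AGG} and its nonlocal variant (nAGG). If also $\overline\rho_1=\overline\rho_2$, they become the local and nonlocal Model H.

Global weak solutions of the nAGG model were constructed in \cite{Frigeri}. When the kernel concentrates, a subsequence converges to a weak solution of the AGG model \cite{AT}. Both results were extended to the micropolar case in \cite[Theorems 3.1 and 4.3]{CL2}. The convergence is obtained by compactness and comes without a rate. The known rates rest on the estimate $\|Lv+\Delta v\|_{L^2}\le C\kappa^{1/2}\|v\|_{H^3}$ of Abels and Hurm \cite{AH} for kernels of width $\kappa$ and $\pd_{\bn}v=0$, in which $\kappa^{1/2}$ becomes $\kappa$ if there is no boundary; see \cite{AHK} for $L^p$ versions. It yields the same orders for the Cahn--Hilliard equation \cite{AH} and, as shown by Hurm, Knopf and Poiatti \cite{HKP}, for strong solutions of Model H. Rates for unmatched densities are left open in \cite{CL2}, because the available higher order bounds for nonlocal strong solutions are not uniform in $\kappa$.

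For a fixed kernel in two dimensions, global strong solutions are known for the nAGG model \cite{GGGP} and the nMAGG model \cite[Theorem 5.1]{CL2}. For unmatched densities, both works prove uniqueness only among strong solutions and only if $\|\phi_0\|_{L^\infty}<1$. The distance between the two models is bounded by $C\eta_r^{1/2}$ in \cite[Theorem 6.1]{CL2}.

We treat these questions with one relative energy inequality. For a radial kernel $K\ge0$ with $\int_{\R^d}K(x)|x|^2dx=2d$, the relevant quantity is
\begin{equation}\label{delta}
\delta=\delta(K):=\frac1{2d}\int_{\R^d}K(x)|x|^2\min\{|x|,1\}^k\,dx,\qquad
k:=\begin{cases}1&\text{in a bounded domain},\\2&\text{on the torus}.\end{cases}
\end{equation}
The concentration hypothesis (C1) of \cite{CL2} says precisely that $\delta(K_\kappa)\to0$. If $K_\kappa=\kappa^{-d-2}K_1(\cdot/\kappa)$ and $\int K_1|x|^{2+k}dx<\infty$, then $\delta(K_\kappa)/\kappa^k$ has a finite positive limit. Our results are the following.
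\begin{itemize}
\item For $d\in\{2,3\}$, every weak nMAGG solution stays within $C\delta$ of a regular MAGG solution with the same initial data, in the energy norm and for as long as the latter remains regular (Theorem \ref{thm:rate}). This answers the question raised in \cite{CL2} for the whole class of kernels considered there. For Model H it improves the orders $\kappa^{1/2}$ and $\kappa$ to $\kappa$ and $\kappa^2$.
\item The error is also bounded below by $c\delta$. On the torus this holds whenever the initial phase field is not constant. In a bounded domain it holds whenever the gradient of the initial phase field does not vanish identically on $\pd\Omega$, under a tail condition on the kernels if $\Omega$ is not convex (Theorem \ref{thm:lower}).
\item For $d=2$, a fixed kernel and the logarithmic potential, strong solutions are unique among all weak solutions, with no separation assumption. The nonpolar limit holds at the optimal rate $\eta_r$ (Theorem \ref{thm:2D} and Remark \ref{rem:etar}).
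\end{itemize}

The proof of the rate uses no higher order bounds for the nonlocal solution. As in \cite{HKP}, only the local solution has to be separated from $\pm1$. In three dimensions we also need $\nabla(\bu,\bo)\in L^4(0,T;L^6)$ for the local solution, and we verify these requirements for regular data on a short time interval in Proposition \ref{prop:exist}. The other problem stated in \cite{CL2}, the existence of nonlocal strong solutions in three dimensions, is not addressed here.

The relative energy method goes back to \cite{Dafermos}. For its use in Cahn--Hilliard type systems see \cite{LRS,HHL}; in \cite{HHL}, as here, a negative Sobolev norm compensates for nonconvexity. We combine it with an elliptic projection \cite{Wheeler} and the Aubin--Nitsche duality argument, both borrowed from finite element analysis. In bounded domains the gain over \cite{AH} comes from measuring $Lv+\Delta v$ in the dual of the nonlocal energy norm (Lemma \ref{lem:cons}). On the torus it comes from an elementary expansion of the symbol; compare the second order resolvent approximations on $\R^d$ in \cite{PSSZ}.

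Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:rel} contains the relative energy inequality. The upper and lower bounds are proved in Sections \ref{sec:rate} and \ref{sec:lower}. Section \ref{sec:2D} deals with a fixed kernel in two dimensions.

\section{Preliminaries}\label{sec:prelim}
\subsection{Functional setting}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, $\overline f$ for the mean value of $f$, and $Q=\Omega\times(0,T)$. Let $A$ be $-\Delta$ with Neumann or periodic boundary conditions, and let $V^s:=D((1+A)^{s/2})$. Thus $V^1=H^1(\Omega)$, $V^{-1}$ is its dual, and for integers $s\ge0$ the norm of $V^s$ is equivalent to the $H^s$-norm. We set
\[
e(f):=\tfrac12(Lf,f)=\frac14\int_\Omega\int_\Omega K(x-x')|f(x)-f(x')|^2dx'dx,\qquad \|f\|_K^2:=\|f\|^2+e(f),
\]
the latter for $K\ge0$. On the torus, functions are extended periodically, the $x'$-integral is taken over $\R^d$, and the indicator function $1_\Omega$ is read as $1$.

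We collect velocity and micro-rotation in $\by=(\bu,\bo)$, and use the spaces
\[
\HH:=L^2_\sigma\times L^2,\qquad \VV:=H^1_{0,\sigma}\times H^1_0,\qquad \VV^2:=\VV\cap H^2,
\]
or their periodic analogues. On the torus one may impose $\overline{\bu}=\bm0$ in these spaces, as in \cite{CL2}, or not; the proofs are the same. For $\bz=(\bv,\bm\zeta)$ let
\begin{align*}
b_\phi(\by,\bz):=\int_\Omega{}&2\eta(\phi)\D\bu:\D\bv+\eta_r(\phi)(\curl\bu-2\bo)\cdot(\curl\bv-2\bm\zeta)\\
&+c_0(\phi)\div\bo\div\bm\zeta+2c_d(\phi)\D\bo:\D\bm\zeta+2c_a(\phi)\W\bo:\W\bm\zeta\,dx .
\end{align*}
For $d=2$ the micro-rotation and $\curl\bu$ are scalars, and the second line is replaced by $(c_d+c_a)(\phi)\nabla\omega\cdot\nabla\zeta$.

\subsection{Main assumptions}
The following hold throughout.
\begin{enumerate}[label=$(\mathrm{A\arabic*})$]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected domain with smooth boundary, or $\Omega=(\R/\mathbb Z)^d$.
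\item $K\in L^1(\R^d)$ is even.
\item The functions $m,\eta,\eta_r,c_0,c_d,c_a$ are Lipschitz on $[-1,1]$, with $\eta_r\ge0$ and the others positive.
\item $F\in C([-1,1])\cap C^{2,1}_{\mathrm{loc}}(-1,1)$, and $F''\ge-\alpha$ for some $\alpha\ge0$.
\end{enumerate}
Korn's identity gives $b_\phi(\bz,\bz)\ge c\|\nabla\bz\|^2$ on $\VV$. The main example of a potential is
\begin{equation}\label{log}
F(s)=\tfrac\theta2\big((1+s)\log(1+s)+(1-s)\log(1-s)\big)-\tfrac{\theta_c}2s^2,\qquad 0<\theta<\theta_c .
\end{equation}
In Sections \ref{sec:rate} and \ref{sec:lower} we also assume:
\begin{enumerate}[label=$(\mathrm{K})$]
\item $K$ is nonnegative and radial, and $\int_{\R^d}K(x)|x|^2dx=2d$.
\end{enumerate}

\subsection{Notions of solution}
A \emph{weak solution} of the nMAGG model is a triple
\[
\by\in C_w([0,T];\HH)\cap L^2(0,T;\VV),\quad \phi\in L^2(0,T;V^1)\cap H^1(0,T;V^{-1}),\quad \mu\in L^2(0,T;V^1)
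\]
such that $|\phi|<1$ and \eqref{mu:nloc} hold a.e.\ in $Q$, and for a.e.\ $t$
\begin{align}
&(\rho(\phi)\by,\bz)\Big|_0^t=\int_0^t(\rho(\phi)\by,\pd_t\bz)+((\bj\cdot\nabla)\bz,\by)-b_\phi(\by,\bz)-(\phi\nabla\mu,\bv)\,ds,\label{weak:y}\\
&\langle\pd_t\phi,f\rangle+(m(\phi)\nabla\mu-\phi\bu,\nabla f)=0,\label{weak:phi}\\
&\mathcal E(t)+\int_0^tb_\phi(\by,\by)+(m(\phi)\nabla\mu,\nabla\mu)\,ds\le\mathcal E(0).\label{weak:E}
\end{align}
Here $\bz=(\bv,\bm\zeta)\in C^1([0,T];\VV^2)$ and $f\in V^1$ are arbitrary, and $\mathcal E:=\int_\Omega\frac12\rho(\phi)|\by|^2+F(\phi)\,dx+e(\phi)$. The global solutions of \cite[Theorem 3.1]{CL2} have these properties.

We compare weak solutions with a reference solution $(\bY,\Phi,M)$, whose velocity component is denoted by $\bU$. Its densities $\hat\rho_1,\hat\rho_2$ and its micro-rotation viscosity $\hat\eta_r$ may differ from those of the weak solution, and we put
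\[
\eps:=|\overline\rho_1-\hat\rho_1|+|\overline\rho_2-\hat\rho_2|+\|\eta_r-\hat\eta_r\|_{L^\infty(-1,1)} .
\]
Let $\hat\rho$, $\hat b$ and $\hat\bj=\hat\rho(\Phi)\bU-\hat\rho'm(\Phi)\nabla M$ be formed with these parameters. A \emph{reference solution} satisfies $|\Phi|\le1$, $\Phi\in H^1(0,T;L^2)$, $M\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$,
\begin{equation}\label{reg:Y}
\bY\in L^2(0,T;\VV^2)\cap H^1(0,T;\HH),\qquad\nabla\bY\in L^4(0,T;L^{2d}),
\end{equation}
and, for a.e.\ $t$, all $\bz=(\bv,\bm\zeta)\in\VV$ and all $f\in V^1$,
\begin{align}
(\hat\rho(\Phi)\pd_t\bY+(\hat\bj\cdot\nabla)\bY,\bz)+\hat b_\Phi(\bY,\bz)&=-(\Phi\nabla M,\bv),\label{ref:Y}\\
(\pd_t\Phi,f)+(m(\Phi)\nabla M-\Phi\bU,\nabla f)&=0.\label{ref:Phi}
\end{align}
The first condition in \eqref{reg:Y} gives $\bY\in C([0,T];\VV)$. For $d=2$ it implies the second, by Ladyzhenskaya's inequality.

A \emph{regular solution of the MAGG model} is a reference solution with
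\begin{equation}\label{reg:Phi}
\Phi\in L^2(0,T;V^5)\cap H^1(0,T;V^1),\qquad\|\Phi\|_{L^\infty(Q)}<1,\qquad M=A\Phi+F'(\Phi).
\end{equation}
In this case $\Phi\in C([0,T];V^3)\subset C([0,T];C^1(\overline\Omega))$.

Constants $c,C>0$ may depend on $\Omega$, $T$, $F$, the reference solution and its parameters, and on positive lower and upper bounds for $\overline\rho_1,\overline\rho_2$. They do not otherwise depend on $\eps$ or on the weak solution. In Sections \ref{sec:rate} and \ref{sec:lower} they do not depend on $K$.

\section{A relative energy inequality}\label{sec:rel}
We use two comparison functions: $\Xi$ in the interaction energy and $\Theta$ in the potential. Let $\Theta,\Xi\in H^1(0,T;L^2)$ satisfy $|\Theta(t)|<1$ a.e.\ in $\Omega$ for every $t$, and
\[
F''(\Theta)\pd_t\Theta\in L^2(0,T;L^{3/2}),\qquad N:=L\Xi+F'(\Theta)\in L^2(0,T;V^1).
\]
Given a weak solution and a reference solution, we write from now on
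\begin{gather*}
\bz:=\by-\bY,\qquad\bv:=\bu-\bU,\qquad\psi:=\phi-\Theta,\qquad\nu:=\mu-N,\\
G:=F'(\phi)-F'(\Theta),\qquad\Lambda:=G-F''(\Theta)\psi,\qquad\bq:=m(\phi)\nabla N-m(\Phi)\nabla M,\\
\RR:=\int_\Omega\tfrac12\rho(\phi)|\bz|^2+F(\phi)-F(\Theta)-F'(\Theta)\psi\,dx+e(\phi-\Xi),\qquad Z:=\|\nabla\bz\|+\|\nabla\nu\|.
\end{gather*}

\begin{prop}\label{prop:rel}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{rel}
\RR(t)+c\int_0^tZ^2\,ds\le\RR(0)+\int_0^t(I_1+\dots+I_7)\,ds,
\end{equation}
where
\begin{align*}
I_1&=-((\rho(\phi)-\hat\rho(\Phi))\pd_t\bY,\bz),&I_2&=-(((\bj-\hat\bj)\cdot\nabla)\bY,\bz),\\
I_3&=\hat b_\Phi(\bY,\bz)-b_\phi(\bY,\bz),&I_4&=-(\bq,\nabla\nu),\\
I_5&=((\phi-\Phi)\bU,\nabla\nu)-(\phi\nabla N-\Phi\nabla M,\bv),&I_6&=(\pd_t\Theta,\Lambda),\\
I_7&=-(\pd_t(\Theta-\Phi),\nu)-(\pd_t(\Xi-\Theta),\nu-G).
\end{align*}
Moreover,
\begin{equation}\label{flux}
\|\bj-\hat\bj\|+\|\pd_t(\phi-\Phi)\|_{V^{-1}}\le C\big(\|\nabla\nu\|+\|\bq\|+\|\bv\|+\|(\phi-\Phi)\bU\|+\eps\big).
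\end{equation}
\end{prop}

\begin{proof}
We have $\RR=\mathcal E+\RR_1+\RR_2$ with
\[
\RR_1=-(\rho(\phi)\by,\bY)+\tfrac12(\rho(\phi),|\bY|^2),\qquad\RR_2=-(N,\phi)+e(\Xi)+\int_\Omega F'(\Theta)\Theta-F(\Theta)\,dx .
\]

\noindent Step 1 (Kinetic part): Since $\bj\in L^2(Q)$ and $\by\in L^4(0,T;L^{2d/(d-1)})$, every term of \eqref{weak:y} is continuous in the test function with respect to the norms in \eqref{reg:Y}. After reflecting and mollifying in time, we may therefore test \eqref{weak:y} with $\bY$. As $|\bY|^2\in L^2(0,T;V^1)\cap H^1(0,T;V^{-1})$, equation \eqref{weak:phi} and $\div\bu=0$ give
\[
\tfrac12\tfrac d{dt}(\rho(\phi),|\bY|^2)=(\rho(\phi)\pd_t\bY+(\bj\cdot\nabla)\bY,\bY).
\]
Combining these two identities and then using \eqref{ref:Y}, we find
\begin{align*}
\RR_1'-b_\phi(\by,\by)&=-(\rho(\phi)\pd_t\bY+(\bj\cdot\nabla)\bY,\bz)-b_\phi(\by,\bz)+(\phi\nabla\mu,\bU)\\
&=-b_\phi(\bz,\bz)+I_1+I_2+I_3+(\Phi\nabla M,\bv)+(\phi\nabla\mu,\bU).
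\end{align*}

\noindent Step 2 (Free energy): The chain rule in time holds for $F(\Theta)$ and $F'(\Theta)$, as one sees by truncating $\Theta$ at $\pm(1-1/n)$ and using dominated convergence. In particular $N\in H^1(0,T;V^{-1})$. Since $L(\phi-\Xi)=\nu-G$,
\begin{align*}
\RR_2'&=-\langle\pd_t\phi,N\rangle-(\pd_t\Xi,L(\phi-\Xi))-(\pd_t\Theta,F''(\Theta)\psi)\\
&=-\langle\pd_t\phi,N\rangle-(\pd_t\Phi,\nu)+I_6+I_7 .
\end{align*}
We insert \eqref{weak:phi} with $f=N$ and \eqref{ref:Phi} with $f=\nu$, and obtain
\[
\RR_2'-(m(\phi)\nabla\mu,\nabla\mu)=-(m(\phi)\nabla\nu,\nabla\nu)+I_4+I_6+I_7-(\phi\bu,\nabla N)-(\Phi\bU,\nabla\nu).
\]
The last two terms here and the last two terms in Step 1 add up to $I_5$. Integrating in time and adding \eqref{weak:E} proves \eqref{rel}. Estimate \eqref{flux} follows from the identities $m(\phi)\nabla\mu-m(\Phi)\nabla M=m(\phi)\nabla\nu+\bq$ and $\phi\bu-\Phi\bU=\phi\bv+(\phi-\Phi)\bU$.
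\end{proof}

\section{Nonlocal-to-local convergence rates}\label{sec:rate}
This section is devoted to our main result.

\begin{thm}\label{thm:rate}
Let $(\bY,\Phi,M)$ be a regular solution of the MAGG model on $[0,T]$, and fix $\sigma>0$ with $|\Phi|\le1-3\sigma$. There are $\delta_0,C>0$ with the following property. If $K$ satisfies $(\mathrm K)$ and $\delta=\delta(K)\le\delta_0$, then every weak solution $(\by,\phi,\mu)$ of the nMAGG model with $|\overline{\phi(0)}|\le1-3\sigma$ satisfies
\begin{equation}\label{rate}
\begin{aligned}
&\operatorname*{ess\,sup}_{(0,T)}\big(\|\by-\bY\|+\|\phi-\Phi\|_K\big)+\|\by-\bY\|_{L^2(0,T;H^1)}+\|\mu-M\|_{L^2(0,T;H^1)}\\
&\qquad+\|F'(\phi)-F'(\Phi)\|_{L^2(Q)}\le C\big(\delta+\eps+\|\by(0)-\bY(0)\|+\|\phi(0)-\Phi(0)\|_K\big).
\end{aligned}
\end{equation}
\end{thm}

The case $\eps=0$ is the nonlocal-to-local limit. The case $\eps>0$ covers the simultaneous limits from the nMAGG model to the local AGG model and to the local Model H.

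\subsection{Estimates for the nonlocal operator}
Let $\PP$ be the image of the probability measure $\frac1{2d}K(x)|x|^2dx$ under $x\mapsto|x|$, and let $d\vt$ be the normalized surface measure on $\Sph$. Then
\[
L=\int_0^\infty L_r\,d\PP(r),\qquad L_rf(x):=\frac{2d}{r^2}\int_{\Sph}1_\Omega(x+r\vt)\big(f(x)-f(x+r\vt)\big)\,d\vt,
\]
and $\delta=\int\min\{r,1\}^kd\PP$. Each $L_r$ is self-adjoint on $L^2(\Omega)$ with norm at most $4d/r^2$, and
\begin{equation}\label{Lr}
(L_rf,f)=\frac d{r^2}\int_{\Sph}\tau_f(r\vt)^2\,d\vt,\qquad\tau_f(h):=\|f(\cdot+h)-f\|_{L^2(\Omega\cap(\Omega-h))}.
\end{equation}
Extending $f$ to $\R^d$ shows that $\|f\|_K\le C\|f\|_{H^1}$. We put $\ell:=(2\delta)^{1/k}$ and always assume that $\delta$ is small. Then $\ell^2\le2\delta$, and $\PP((0,\ell])\ge\frac12$ by Markov's inequality.

The first lemma is a quantitative form of the compactness results in \cite{BBM,Ponce}.

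\begin{lem}\label{lem:split}
For every $f\in L^2(\Omega)$ there is $f_\ell\in H^1(\Omega)$ with $\|f_\ell\|_{L^\infty}\le\|f\|_{L^\infty}$ and
\begin{equation}\label{split}
\|\nabla f_\ell\|^2+\ell^{-2}\|f-f_\ell\|^2\le Ce(f).
\end{equation}
Consequently,
\begin{align}
\|f-\overline f\|^2&\le Ce(f),\label{poincare}\\
\|f\|^2&\le C(\|f\|_{V^{-1}}+\ell\|f\|)\|f\|_K,\label{ehrling}\\
\|f\|_{L^3}&\le C(\|f\|_K+\delta\|f\|_{L^\infty}).\label{L3}
\end{align}
\end{lem}

\begin{proof}
Cover $\overline\Omega$ by finitely many open balls $B$, for each of which there are an open cap $\Sigma\subset\Sph$ and $s_0>0$ such that
\[
x+s_1\vt_1+s_2\vt_2\in\Omega\qquad\text{for all }x\in\Omega\cap B,\ \vt_1,\vt_2\in\Sigma,\ s_1,s_2\in[0,s_0].
\]
The map $(\vt_1,\vt_2)\mapsto\vt_1+\vt_2$ is a submersion wherever $\vt_1\ne\pm\vt_2$. Hence the image of the measure $d\vt_1d\vt_2$ on $\Sigma\times\Sigma$ dominates a positive multiple of Lebesgue measure on some ball $B_0$, of radius $\varrho$ say.

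For $r\le\ell$ let $n:=\lceil2\ell/(\varrho r)\rceil$, so that $nr\le C\ell\le s_0$. Taking $n$ steps $r\vt_1$ and then $n$ steps $r\vt_2$ gives
\[
\|f(\cdot+nr(\vt_1+\vt_2))-f\|_{L^2(\Omega\cap B)}\le n\tau_f(r\vt_1)+n\tau_f(r\vt_2).
\]
We square and integrate over $\Sigma\times\Sigma$. With $B':=nrB_0$, formula \eqref{Lr} yields
\[
\frac1{|B'|}\int_{B'}\|f(\cdot+h)-f\|_{L^2(\Omega\cap B)}^2\,dh\le C\ell^2(L_rf,f).
\]
The radius of $B'$ is at least $2\ell$. So for $x,x'\in\Omega\cap B$ with $|x-x'|<\ell$, the set $(x+B')\cap(x'+B')$ has measure at least $2^{-d}|B'|$. Average the inequality
$|f(x)-f(x')|^2\le2|f(x)-f(p)|^2+2|f(x')-f(p)|^2$
over $p$ in this set, and integrate in $x$ and $x'$. For small $\ell$, any two points of $\Omega$ at distance less than $\ell$ lie in a common ball $B$. Therefore
\[
\ell^{-d-2}\iint_{\Omega\times\Omega,\ |x-x'|<\ell}|f(x)-f(x')|^2\,dx'dx\le C(L_rf,f).
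\]
Integration over $r\in(0,\ell]$ with respect to $\PP$ bounds the left-hand side by $Ce(f)$.

Fix a standard mollifier $\chi$ supported in the unit ball, and set
\[
f_\ell(x):=\int_\Omega\chi_\ell(x,x')f(x')\,dx',\qquad\chi_\ell(x,x'):=\frac{\chi((x-x')/\ell)}{\int_\Omega\chi((x-p)/\ell)\,dp}.
\]
We have $\int_\Omega\chi_\ell\,dx'=1$, $\int_\Omega\nabla_x\chi_\ell\,dx'=0$ and $\chi_\ell+\ell|\nabla_x\chi_\ell|\le C\ell^{-d}$. Thus \eqref{split} follows from the Cauchy--Schwarz inequality.

Poincar\'e's inequality for $f_\ell$ gives \eqref{poincare}, and $\|f\|^2=(f,f_\ell)+(f,f-f_\ell)$ gives \eqref{ehrling}. Finally, $\|f_\ell\|_{L^3}\le C\|f\|_K$ and
\[
\|f-f_\ell\|_{L^3}\le\|f-f_\ell\|^{2/3}(2\|f\|_{L^\infty})^{1/3}\le C\|f\|_K^{2/3}(\ell^2\|f\|_{L^\infty})^{1/3}.
\]
Young's inequality and $\ell^2\le2\delta$ prove \eqref{L3}.
\end{proof}

\begin{lem}\label{lem:cons}
Let $\Omega$ be a bounded domain. For all $v\in V^2$ and $f\in L^2(\Omega)$,
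\[
\|Lv\|\le C\|v\|_{V^2},\qquad|((A-L)v,f)|\le C\delta\|v\|_{V^2}\|f\|_K .
\]
\end{lem}

\begin{proof}
It suffices to prove that, for all $r>0$ and $f\in V^1$,
\begin{equation}\label{cons:r}
\|L_rv\|\le C\|v\|_{V^2},\qquad|((A-L_r)v,f)|\le C\min\{r,1\}\|v\|_{V^2}\|f\|_{V^1}.
\end{equation}
Indeed, we then integrate with respect to $\PP$, apply the second bound to $f_\ell$, and use the first bound together with $\|f-f_\ell\|\le C\delta\|f\|_K$. For $r$ bounded away from zero \eqref{cons:r} is clear, so let $r$ be small. By density we may assume that $v$ and $f$ are finite sums of eigenfunctions of $A$. We extend them to $\R^d$ by an operator that is bounded on $H^2$ and on $H^3$.

\medskip\noindent Step 1 (First moment): Let $\Omega_r$ be the set of points of $\Omega$ at distance at most $r$ from $\pd\Omega$, and extend $\bn$ constantly along normals. The vector
\[
\bm a_r(x):=\int_{\Sph}1_\Omega(x+r\vt)\,\vt\,d\vt
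\]
vanishes outside $\Omega_r$. If $x\in\Omega_r$ has distance $s$ from $\pd\Omega$, the signed distance of $x+r\vt$ from $\pd\Omega$ is $-s+r\vt\cdot\bn(x)+O(r^2)$. Hence the set $\{\vt:x+r\vt\in\Omega\}$ agrees with the axially symmetric set $\{\vt\cdot\bn<s/r\}$ outside a band $|\vt\cdot\bn-s/r|\le Cr$. In the variable $\varsigma=\vt\cdot\bn$, the measure $|\vt-\varsigma\bn|\,d\vt$ has the bounded density $c(1-\varsigma^2)^{(d-2)/2}$. So the tangential part of $\bm a_r$ is $O(r)$.

Since $\pd_{\bn}v=0$ on $\pd\Omega$, integration along normals gives $\|\pd_{\bn}v\|_{L^2(\Omega_r)}\le Cr\|\nabla^2v\|_{L^2(\Omega_r)}$. Altogether,
\begin{equation}\label{moment}
r^{-1}\|\bm a_r\cdot\nabla v\|\le C\|v\|_{H^2(\Omega_r)}.
\end{equation}

\noindent Step 2 (Taylor expansion): Expansion of $v(x+r\vt)$ to first order gives $\|L_rv+\frac{2d}r\bm a_r\cdot\nabla v\|\le C\|v\|_{H^2}$. This proves the first bound in \eqref{cons:r}. Now expand to second order. Outside $\Omega_r$ the Taylor polynomial contributes exactly $-\Delta v$ to $L_rv$. Hence $(A-L_r)v=R_1+R_2$, where $\|R_1\|\le Cr\|v\|_{H^3}$, while $R_2$ is supported in $\Omega_r$ and $\|R_2\|\le C\|v\|_{H^2(\Omega_r)}$ by \eqref{moment}. The trace inequality on parallel surfaces gives $\|f\|_{L^2(\Omega_r)}^2\le Cr\|f\|\|f\|_{H^1}$. Applying it also to $v$ and its derivatives, we obtain
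\begin{equation}\label{layer}
|((A-L_r)v,f)|\le Cr\Big(\|v\|_{H^3}\|f\|+\big(\|v\|_{H^2}\|v\|_{H^3}\|f\|\|f\|_{H^1}\big)^{1/2}\Big).
\end{equation}

\noindent Step 3 (Symmetry): For $i\ge0$, let $v_i$ and $f_i$ be the spectral projections of $v$ and $f$ onto $\{2^i\le(1+A)^{1/2}<2^{i+1}\}$. If $i\le j$ we apply \eqref{layer} to the pair $(v_i,f_j)$. If $i>j$ we use the symmetry of $A-L_r$ and apply it to $(f_j,v_i)$. In both cases
\[
|((A-L_r)v_i,f_j)|\le Cr\,2^{\frac52\min\{i,j\}+\frac12\max\{i,j\}}\|v_i\|\|f_j\|\le Cr\,2^{-|i-j|/2}\|v_i\|_{V^2}\|f_j\|_{V^1}.
\]
Summation over $i,j$ and Young's inequality for sequences complete the proof of \eqref{cons:r}.
\end{proof}

\subsection{Comparison functions}
By \eqref{poincare}, $L$ is invertible on $L^2$-functions of mean zero. We define
\[
S:=(1+\delta A)^{-1},\qquad g:=AS\Phi,\qquad\Xi:=\overline\Phi+L^{-1}g,\qquad
\Theta:=\begin{cases}S\Phi&\text{in a bounded domain},\\ \Xi&\text{on the torus}.\end{cases}
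\]
Then $N=g+F'(\Theta)$.

\begin{lem}\label{lem:comp}
For small $\delta$ we have $|\Theta|\le1-2\sigma$, the functions $\Theta,\Xi$ are admissible in Proposition \ref{prop:rel}, and
\[
\sup_{[0,T]}\big(\|\Theta-\Phi\|_{H^1}+\|\Xi-\Theta\|_K\big)+\|E\|_{L^2(0,T)}\le C\delta,\qquad\|g\|_{L^\infty(0,T;H^1)}+\|\pd_t\Theta\|_{L^2(0,T;H^1)}\le C,
\]
where $E:=\|N-M\|_{H^1}+\|\pd_t(\Theta-\Phi)\|_{V^{-1}}+\|\pd_t(\Xi-\Theta)\|$.
\end{lem}

\begin{proof}
We claim that in both cases $\Theta=p(A)\Phi$, where
\begin{equation}\label{mult}
|p(\lambda)-1|\le C\min\{1,\delta\lambda\}\quad\text{on the spectrum of }A.
\end{equation}
In a bounded domain this is clear. On the torus $L$ has the radial symbol $\lambda_K(\xi)=\int K(x)(1-\cos(x\cdot\xi))\,dx$. For $\xi\in2\pi\mathbb Z^d\setminus\{0\}$,
\begin{equation}\label{symbol}
0\le|\xi|^2-\lambda_K(\xi)=\int_{\R^d}K(x)\big(\tfrac12(x\cdot\xi)^2-1+\cos(x\cdot\xi)\big)dx\le C|\xi|^2\min\{1,\delta|\xi|^2\}.
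\end{equation}
Taking $f=\cos(x\cdot\xi)$ in \eqref{poincare} and \eqref{ehrling} gives $\lambda_K^{-1}\le C(|\xi|^{-2}+\delta)$. Together these bounds show $0\le\lambda_K^{-1}-|\xi|^{-2}\le C\delta$. Since $p(|\xi|^2)=|\xi|^2\lambda_K^{-1}(1+\delta|\xi|^2)^{-1}$ and $p(0)=1$, the claim follows.

From \eqref{mult} we get
\begin{gather*}
\|\Theta-\Phi\|_{V^1}+\delta^{1/2}\|\Theta-\Phi\|_{V^2}\le C\delta\|\Phi\|_{V^3},\\
\|\pd_t(\Theta-\Phi)\|_{V^{-1}}+\delta\|\pd_t\Theta\|_{V^1}\le C\delta\|\pd_t\Phi\|_{V^1}.
\end{gather*}
As $V^2\subset L^\infty$, we have $|\Theta|\le1-2\sigma$ for small $\delta$. Since $\nabla\Phi$ is bounded and $F''$ is locally Lipschitz, $\|F'(\Theta)-F'(\Phi)\|_{H^1}\le C\delta$. Also $\|g\|_{V^1}\le\|\Phi\|_{V^3}$ and $\|g-A\Phi\|_{V^1}\le\delta\|\Phi\|_{V^5}$. This proves the bounds for $g$ and $N-M$, and the admissibility of $\Theta$ and $\Xi$.

It remains to estimate $\Xi-\Theta$ in a bounded domain. There $\Xi-\Theta=\mathcal TS\Phi$ with $\mathcal T:=L^{-1}(A-L)$. For $v\in V^2$ we have $2e(\mathcal Tv)=((A-L)v,\mathcal Tv)$. Lemma \ref{lem:cons} and \eqref{poincare} thus give $\|\mathcal Tv\|_K\le C\delta\|v\|_{V^2}$, and in particular $\|\Xi-\Theta\|_K\le C\delta$. Next let $f:=A^{-1}\mathcal Tv$. Using Lemma \ref{lem:cons} once more,
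\begin{align*}
\|\mathcal Tv\|^2&=(\mathcal Tv,(A-L)f)+(L\mathcal Tv,f)=(\mathcal Tv+v,(A-L)f)\\
&\le C\delta\|\mathcal Tv\|\big(\delta\|v\|_{V^2}+\|v\|_{V^1}\big).
\end{align*}
The choice $v=S\pd_t\Phi$ yields $\|\pd_t(\Xi-\Theta)\|\le C\delta\|\pd_t\Phi\|_{V^1}$.
\end{proof}

The next lemma takes the place of a separation property for the weak solution.

\begin{lem}\label{lem:G}
For a.e.\ $t$,
\[
\|G\|+\|\nu\|_{H^1}\le C(\|\nabla\nu\|+\|\psi\|_{L^3}),\qquad\|\Lambda\|_{L^{6/5}}\le C\|\psi\|_{L^3}(\|\nabla\nu\|+\|\psi\|_{L^3}).
\]
\end{lem}

\begin{proof}
Let $F_0(s):=F(s)+\frac\alpha2s^2$, let $\phi^\sigma$ be the truncation of $\phi$ at $\pm(1-\sigma)$, and put $h:=F_0'(\phi)-F_0'(\phi^\sigma)\in L^2(\Omega)$. This is a nondecreasing function of $\phi$, so $(L\phi,h)\ge0$. As $|\Theta|\le1-2\sigma$, we have $|G-h|\le C|\psi|$ everywhere, and $|\psi|\ge\sigma$ where $h\ne0$.

The identity $\nu=L\phi-g+G$ gives $\overline\nu=\overline G$. We subtract the mean values in this identity and test with $h$:
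\begin{align*}
\|h-\overline h\|^2&\le(G-\overline G,h)+C\|\psi\|\|h\|\le(\nu-\overline\nu+g,h)+C\|\psi\|\|h\|\\
&\le C\big(\|\nabla\nu\|+\|g\|_{L^6}\|\psi\|_{L^3}+\|\psi\|\big)\|h\|.
\end{align*}
By conservation of mass, $|\overline\phi|\le1-3\sigma$. Therefore the sets $\{h\le0\}\supset\{\phi\le1-\sigma\}$ and $\{h\ge0\}\supset\{\phi\ge\sigma-1\}$ both have measure at least $\sigma|\Omega|$. On one of them $|h-\overline h|\ge|\overline h|$, so that $\|h\|\le C\|h-\overline h\|$. This bounds $h$, hence $G$ and $\overline\nu$, and proves the first estimate.

For the second, note that $|\Lambda|\le C|\psi|(|\psi|+|G|)$. Where $|\phi|\le1-\sigma$ this follows from Taylor's formula, and elsewhere from $|\psi|\ge\sigma$. We conclude by H\"older's inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
Set
\begin{align*}
X&:=\|\bz\|+\|\phi-\Phi\|_K+\delta+\eps,\\
\beta&:=1+\|\bY\|_{H^2}+\|\pd_t\bY\|+\|\nabla\bY\|_{L^{2d}}^2+\|M\|_{H^2}+\|\pd_t\Theta\|_{H^1}.
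\end{align*}
Then $X\in L^\infty(0,T)$ and $\|\beta\|_{L^2(0,T)}\le C$. Since $|\phi-\Phi|\le2$, inequality \eqref{L3} and Lemma \ref{lem:comp} give
\[
\|\phi-\Phi\|_{L^3}+\|\psi\|_{L^3}\le CX .
\]
In particular, the densities, mobilities and viscosities of the two solutions differ by at most $CX$ in $L^3$. Using $H^1\subset L^6$ and \eqref{flux}, we obtain
\begin{gather}
\|\bq\|+\|\phi\nabla N-\Phi\nabla M\|+\|(\phi-\Phi)\bU\|\le C(E+\beta X),\notag\\
\|\bj-\hat\bj\|+\|\pd_t(\phi-\Phi)\|_{V^{-1}}\le C(Z+E+\beta X).\label{flux2}
\end{gather}
With Lemma \ref{lem:G} and $\|\bz\|_{L^{2d/(d-1)}}^2\le C\|\bz\|\|\bz\|_{H^1}$, the terms in \eqref{rel} satisfy
\begin{align*}
|I_1|+|I_3|&\le CX\big(\|\pd_t\bY\|\|\bz\|_{L^6}+\|\bY\|_{W^{1,6}}\|\bz\|_{H^1}\big)\le C\beta X(X+Z),\\
|I_2|&\le\|\bj-\hat\bj\|\|\nabla\bY\|_{L^{2d}}\|\bz\|_{L^{2d/(d-1)}}\le C(Z+E+\beta X)(\beta X)^{1/2}(X+Z)^{1/2},\\
|I_4|+|I_5|&\le C(E+\beta X)(X+Z),\\
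|I_6|&\le\|\pd_t\Theta\|_{L^6}\|\Lambda\|_{L^{6/5}}\le C\beta X(X+Z),\\
|I_7|&\le CE(\|\nu\|_{H^1}+\|G\|)\le CE(X+Z).
\end{align*}
By \eqref{flux2} and Young's inequality, for every $\gamma>0$,
\begin{equation}\label{young}
|I_1|+\dots+|I_7|+\Big|\frac d{dt}\|\phi-\Phi\|_{V^{-1}}^2\Big|\le\gamma Z^2+C_\gamma(\beta^2X^2+E^2).
\end{equation}

Next, $F''\ge-\alpha$ and Lemma \ref{lem:comp} give
\[
\RR\ge c\|\bz\|^2+\tfrac12e(\phi-\Phi)-\alpha\|\phi-\Phi\|^2-C\delta^2.
\]
For small $\delta$, inequality \eqref{ehrling} implies $(\alpha+\frac12)\|f\|^2\le\frac14\|f\|_K^2+C_1\|f\|_{V^{-1}}^2$. Hence
\[
cX^2\le\RR+C_1\|\phi-\Phi\|_{V^{-1}}^2+C(\delta+\eps)^2 .
\]
As $F$ is bounded and $|\Theta|\le1-2\sigma$, we also have $F(\phi)-F(\Theta)-F'(\Theta)\psi\le C\psi^2$, and so $\RR(0)\le CX(0)^2$. Combining these bounds with \eqref{rel} and \eqref{young} for small $\gamma$, we arrive at
\[
X(t)^2+\int_0^tZ^2\,ds\le CX(0)^2+C\int_0^t\beta^2X^2\,ds\qquad\text{for a.e.\ }t.
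\]
Here we used $\|E\|_{L^2(0,T)}\le C\delta\le CX(0)$. Gronwall's lemma gives $\|X\|_{L^\infty(0,T)}+\|Z\|_{L^2(0,T)}\le CX(0)$. The bounds for $\mu-M$ and $F'(\phi)-F'(\Phi)$ now follow from Lemmas \ref{lem:comp} and \ref{lem:G}.\qed

\subsection{Existence of regular solutions}
Let $m=1$, let $F$ be given by \eqref{log}, and let the viscosities be affine with $c_d\ge c_a$ and $2c_0+c_a>c_d$. Take $\bY(0)\in\VV$ and $\Phi(0)\in V^3$ with $\|\Phi(0)\|_{L^\infty}<1$. By \cite[Theorem 1.1]{CL1} and the remarks in Section 1 of that paper, the MAGG model has a local-in-time strong solution with
\[
\bY\in L^2(\VV^2)\cap H^1(\HH),\qquad\Phi\in L^\infty(W^{2,6})\cap H^1(H^1),\qquad M\in L^\infty(H^1)\cap L^2(H^3).
\]
For the corresponding AGG solutions see \cite{Gio2,Gio3,AGGio}. Since $\Phi$ is continuous, $\|\Phi\|_{L^\infty(Q)}<1$ for some $T>0$.

\begin{prop}\label{prop:exist}
Such a solution is regular on every interval $[0,T]$ on which it has the above regularity and $\|\Phi\|_{L^\infty(Q)}<1$, provided that $d=2$, or that $d=3$, $\bY(0)\in\VV^2$ and $\Phi(0)\in V^4$.
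\end{prop}

\begin{proof}
From $A\Phi=M-F'(\Phi)$ we obtain successively $\Phi\in L^\infty(0,T;V^3)$, $F'(\Phi)\in L^\infty(0,T;V^3)$ and $\Phi\in L^2(0,T;V^5)$. This settles the case $d=2$.

Let $d=3$. We have
\[
\pd_t\Phi+A^2\Phi=-\bU\cdot\nabla\Phi-AF'(\Phi)\in L^\infty(0,T;V^1),\qquad\|e^{-tA^2}\|_{V^1\to V^4}\le Ct^{-3/4}.
\]
Duhamel's formula gives $\Phi\in L^\infty(0,T;V^4)$, and so $\hat\bj\in L^\infty(0,T;L^6)$. Consequently
\[
\|(\hat\bj\cdot\nabla)\bY\|\le C\|\bY\|_{H^1}^{1/2}\|\bY\|_{H^2}^{1/2}\in L^4(0,T).
\]
Let $\mathcal B(t)$ be the nonnegative self-adjoint operator associated with the form $\hat b_{\Phi(t)}$, where $\HH$ carries the inner product $(\hat\rho(\Phi(t))\,\cdot,\cdot)$. Then \eqref{ref:Y} shows that $\pd_t\bY+\mathcal B(t)\bY\in L^4(0,T;\HH)$. Recall that $\Phi\in C([0,T];C^1(\overline\Omega))$. By $H^2$-regularity for strongly elliptic systems and for the Stokes system with variable viscosity \cite{Abels}, here $\eta+\hat\eta_r$, the domain of $\mathcal B(t)$ is $\VV^2$. Moreover, $\mathcal B\in C([0,T];\mathcal L(\VV^2,\HH))$.

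Each $\mathcal B(t)$ has maximal $L^p$-regularity for $1<p<\infty$. By \cite{PS}, the Cauchy problem for such a continuous family has a unique solution in $W^{1,p}(0,T;\HH)\cap L^p(0,T;\VV^2)$ for every right-hand side in $L^p(0,T;\HH)$ and every initial value in $\VV^2$. Existence for $p=4$ and uniqueness for $p=2$ give $\bY\in L^4(0,T;\VV^2)$, which implies \eqref{reg:Y}.
\end{proof}

\section{Optimality of the rates}\label{sec:lower}
Let $K_n$ be kernels satisfying $(\mathrm K)$, with operators $L^n$, measures $\PP_n$ and $\delta_n:=\delta(K_n)\to0$. In nonconvex domains we need the tail condition
\begin{equation}\label{tail}
\PP_n((s,\infty))=o(\delta_n)\qquad\text{for every }s>0.
\end{equation}
It holds for the rescalings of any kernel with $\int K_1|x|^3dx<\infty$.

\begin{thm}\label{thm:lower}
Let $\eps=0$, and let $(\bY,\Phi,M)$ be a regular solution of the MAGG model. Assume one of the following:
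\begin{enumerate}[label=$(\mathrm{\roman*})$]
\item $\Omega$ is the torus and $\Phi(0)$ is not constant;
\item $\Omega$ is a bounded domain, $\nabla\Phi(0)$ does not vanish identically on $\pd\Omega$, and either $\Omega$ is convex or \eqref{tail} holds.
\end{enumerate}
Let $(\by_n,\phi_n,\mu_n)$ be weak solutions for the kernels $K_n$ with $\|\by_n(0)-\bY(0)\|+\|\phi_n(0)-\Phi(0)\|_{K_n}=O(\delta_n)$. Then
\[
\liminf_{n\to\infty}\ \delta_n^{-1}\big(\|\bu_n-\bU\|_{L^2(Q)}+\|\phi_n-\Phi\|_{L^2(Q)}\big)>0 .
\]
\end{thm}

\begin{proof}
Step 1 (Energy defect): We show that there are $t_0,c>0$ such that
\begin{equation}\label{defect}
((A-L^n)\Phi(t),\Phi(t))\ge c\delta_n\qquad\text{for }t\in[0,t_0]\text{ and large }n.
\end{equation}
On the torus, we insert $\frac12s^2-1+\cos s\ge cs^2\min\{s^2,1\}$ in \eqref{symbol}. As $K_n$ is radial, this gives $|\xi|^2-\lambda_{K_n}(\xi)\ge c\delta_n$ for all nonzero frequencies, and \eqref{defect} follows.

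In case (ii), extend $f=\Phi(t)$ to $\R^d$ with a $C^1$-bound uniform in $t$. Let
\[
\chi(x,s,\vt):=1_\Omega(x-sr\vt)\,1_\Omega(x+(1-s)r\vt).
\]
We apply the Cauchy--Schwarz inequality along segments in \eqref{Lr}, and use $d\int_{\Sph}|\vt\cdot\nabla f|^2d\vt=|\nabla f|^2$. This gives
\[
((A-L_r)f,f)\ge d\int_{\Sph}\int_0^1\int_{\R^d}|\vt\cdot\nabla f|^2(1_\Omega-\chi)\,dx\,ds\,d\vt=J_r^+-J_r^-,
\]
where $J_r^+\ge0$ comes from $x\in\Omega$ and $J_r^-\ge0$ from $x\notin\Omega$. If $\Omega$ is convex, then $J_r^-=0$. In general, a short segment of length $r$ with endpoints in $\Omega$ stays within distance $Cr^2$ of $\Omega$, so $J_r^-\le Cr^2$ for small $r$.

Choose $x_0\in\pd\Omega$ with $\nabla\Phi(x_0,0)\ne0$. By continuity there are a neighbourhood of $x_0$, an open set of directions $\vt$ and a time $t_0>0$ for which $\vt\cdot\bn\ge\frac12$ and $|\vt\cdot\nabla f|\ge c$. For these $\vt$, small $r$ and $s\le\frac12$, we have $x+(1-s)r\vt\notin\Omega$ for all $x\in\Omega$ near $x_0$ with $\operatorname{dist}(x,\pd\Omega)<r/8$. These points form a set of measure at least $cr$, so $J_r^+\ge cr$. Hence there is $r_1\in(0,1)$ with
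\[
((A-L_r)f,f)\ge cr\qquad\text{for }r\le r_1.
\]
If $\Omega$ is convex, then $J_r^+$ is nondecreasing in $r$, and the left-hand side is at least $cr_1$ for $r>r_1$. Otherwise it is at least $-C$ for $r>r_1$, and we use \eqref{tail}. In both cases integration with respect to $\PP_n$ proves \eqref{defect}.

\medskip\noindent Step 2 (Contradiction): Suppose that $\|\bu_n-\bU\|_{L^2(Q)}+\|\phi_n-\Phi\|_{L^2(Q)}=o(\delta_n)$ along a subsequence. Theorem \ref{thm:rate} applies for large $n$ if $\sigma$ is small. We may therefore assume that $w_n:=(\mu_n-M)/\delta_n$ converges weakly to some $w$ in $L^2(0,T;H^1)$. Subtract \eqref{ref:Phi} from \eqref{weak:phi}, test with $\varphi\in C_c^\infty(\overline\Omega\times(0,T))$ and divide by $\delta_n$. In the limit,
\[
\int_Qm(\Phi)\nabla w\cdot\nabla\varphi\,dx\,dt=0.
\]
By density $\nabla w=0$. With $f:=\Phi-\overline\Phi$ it follows that $\int_0^{t_0}(\mu_n-M,f)\,dt=o(\delta_n)$. On the other hand,
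\[
(\mu_n-M,f)=-((A-L^n)\Phi,\Phi)+(\phi_n-\Phi,L^n\Phi)+(F'(\phi_n)-F'(\Phi),f).
\]
By Lemma \ref{lem:cons} or \eqref{symbol} we have $\|L^n\Phi\|\le C$, so the second term on the right is $o(\delta_n)$ in $L^1(0,T)$. The same holds for the third term, by \eqref{rate} and the pointwise bound
\[
|F'(\phi_n)-F'(\Phi)|\le C|\phi_n-\Phi|\big(1+|F'(\phi_n)-F'(\Phi)|\big),
\]
which follows from $\|\Phi\|_{L^\infty(Q)}<1$. This contradicts \eqref{defect}.
\end{proof}

\section{Uniqueness and consistency estimates in two dimensions}\label{sec:2D}
Let $\Omega\subset\R^2$ be a bounded domain, let $m=1$, and let $F$ be given by \eqref{log}. We drop $(\mathrm K)$ and fix a kernel as in \cite[Theorem 5.1]{CL2}: $K\in W^{1,1}(\R^2)$ is even, and $a:=K\star1$ satisfies $a\ge0$ and $F''(s)+a(x)\ge\hat\alpha>0$. Here $K\star f:=\int_\Omega K(\cdot-x')f(x')\,dx'$, so that $Lf=af-K\star f$ and $\|K\star f\|_{H^1}\le C\|f\|$. Constants may now depend on $K$. The initial data satisfy
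\begin{equation}\label{data}
\by_0\in\VV,\qquad\phi_0\in H^1(\Omega),\qquad|\overline{\phi_0}|<1,\qquad F'(\phi_0)\in H^1(\Omega),
\end{equation}
and $\|\phi_0\|_{L^\infty}=1$ is allowed. We use two known results.
\begin{enumerate}[label=$(\mathrm{R\arabic*})$]
\item (\cite[Theorem 4.1]{GGGP}, in the form of \cite[Lemma 5.3]{CL2}.) For every $\bu\in L^4(0,T;L^4_\sigma)$, problem \eqref{mu:nloc}, \eqref{weak:phi} with $\phi(0)=\phi_0$ has a unique strong solution. It satisfies $|\phi(t)|<1$ a.e.\ for every $t$, $\pd_t\phi\in L^2(Q)$, $\nabla\phi\in L^4(Q)$, $F''(\phi)\in L^\infty(0,T;L^p)$ for all $p<\infty$, and $\mu\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;V^{-1})$. The norms of $\mu$ are bounded in terms of the data and $\|\bu\|_{L^4(Q)}$. With $Q_t=\Omega\times(0,t)$,
\[
\|\nabla\mu\|_{L^\infty(0,t;L^2)}\le\big(\|\nabla\mu(0)\|+C\|\bu\|_{L^2(Q_t)}+C\|\nabla\mu\|_{L^2(Q_t)}\big)\exp\big(C\|\bu\|_{L^4(Q_t)}^4\big).
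\]
If $\|\phi_0\|_{L^\infty}<1$, then $\|\phi\|_{L^\infty(Q)}<1$.
\item (\cite[Theorem 5.1]{CL2}; see \cite{GGGP} for the nAGG model.) For every $T>0$ the nMAGG model has a \emph{strong solution} with data \eqref{data}. This is a reference solution with $M=L\Phi+F'(\Phi)$, for which $(\Phi,M)$ is the solution in $(\mathrm{R1})$ with velocity $\bU$.
\end{enumerate}
Strong solutions satisfy the energy identity, so they are weak solutions.

\begin{thm}\label{thm:2D}
Let $(\bY,\Phi,M)$ be a strong solution of the nMAGG model with parameters $\hat\rho_1,\hat\rho_2,\hat\eta_r$ and data \eqref{data}. Every weak solution with parameters $\overline\rho_1,\overline\rho_2,\eta_r$ and the same data satisfies
\[
\|\by-\bY\|_{L^\infty(0,T;L^2)\cap L^2(0,T;H^1)}+\|\phi-\Phi\|_{L^\infty(0,T;L^2)}+\|\mu-M\|_{L^2(0,T;H^1)}\le C\eps .
\]
In particular, for all data \eqref{data} the strong solution is the only weak solution.
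\end{thm}

\begin{proof}
We take $\Theta=\Xi=\Phi$ in Proposition \ref{prop:rel}, which is admissible by $(\mathrm{R1})$. Then $N=M$, $\psi=\phi-\Phi$, $\bq=\bm0$, $I_4=I_7=0$ and $\RR(0)=0$. Put
\[
w:=1-\Phi^2,\qquad\Gamma:=G+a\psi=\nu+K\star\psi,\qquad\Gamma_1:=\min\{|\Gamma|,1\},
\]
and redefine $X:=\|\bz\|+\|\psi\|+\|\sqrt w\,\Gamma_1\|+\eps$. Our assumptions imply
\begin{equation}\label{comparable}
c(1-s^2)^{-1}\le F''(s)+a(x)\le C(1-s^2)^{-1}.
\end{equation}

\noindent Step 1 (A priori bounds): The energy inequality gives $\|\bu\|_{L^4(Q)}\le C$. Let $f$ be the difference between $\phi$ and the solution in $(\mathrm{R1})$ with velocity $\bu$, and let $\|f\|_*:=\|\nabla A^{-1}f\|$. Testing the equation for $f$ with $A^{-1}f$ yields
\[
\tfrac12\tfrac d{dt}\|f\|_*^2+\hat\alpha\|f\|^2\le C\|f\|\|f\|_*+C\|\bu\|_{L^4}\|f\|^{3/2}\|f\|_*^{1/2}.
\]
Thus $f=0$ by Young's inequality and Gronwall's lemma. Hence $(\mathrm{R1})$ applies to $(\phi,\mu)$, and
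\begin{equation}\label{Gamma}
\|\Gamma\|_{L^\infty(0,T;H^1)}\le C.
\end{equation}

We also need $w^{-1/2}\pd_t\Phi\in L^2(Q)$. We have $M=\theta\artanh\Phi+(L-\theta_c)\Phi$, $\pd_tM\in L^2(0,T;L^{3/2})$ and $\bU\cdot\nabla\Phi\in L^2(0,T;L^3)$. Let a subscript $h$ denote the average over $(t,t+h)$. Testing $\pd_t\Phi_h+(\bU\cdot\nabla\Phi)_h=\Delta M_h$ with $\pd_tM_h$ gives
\begin{align*}
\theta\int_0^{T-h}(\pd_t\Phi_h,\pd_t(\artanh\Phi)_h)\,dt\le{}&\|\nabla M\|_{L^\infty(0,T;L^2)}^2+C\|\pd_t\Phi\|_{L^2(Q)}^2\\
&+\|\bU\cdot\nabla\Phi\|_{L^2(0,T;L^3)}\|\pd_tM\|_{L^2(0,T;L^{3/2})}.
\end{align*}
The integrand on the left is pointwise nonnegative and tends to $|\pd_t\Phi|^2/w$ a.e.\ along a sequence $h\to0$. Fatou's lemma proves the claim.

\medskip\noindent Step 2 (A weighted Sobolev inequality): We show that, uniformly for a.e.\ $t$,
\begin{equation}\label{wsob}
\|\sqrt wf\|\le C\int_\Omega\sqrt w\,(|\nabla f|+|f|)\,dx\qquad\text{for all }f\in H^1\cap L^\infty .
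\end{equation}
The identity $(F''(\Phi)+a)\nabla\Phi=\nabla M+\nabla K\star\Phi-\Phi\nabla a$ and \eqref{comparable} give $|\nabla\sqrt w|\le C\sqrt w(|\nabla M|+1)$. By the embedding $W^{1,1}\subset L^2$,
\[
\|\sqrt wf\|\le C_2\int_\Omega\sqrt w\,(|\nabla f|+|f|+|\nabla M||f|)\,dx.
\]
The function $M$ is weakly continuous in $H^1$, and $\limsup_{t\to0}\|\nabla M(t)\|\le\|\nabla M(0)\|$ by $(\mathrm{R1})$. So $\nabla M(t)\to\nabla M(0)$ strongly in $L^2$. On some interval $[0,t_1]$ we can therefore write $\nabla M(t)$ as a fixed bounded field plus a field of $L^2$-norm at most $1/(2C_2)$. The contribution of the latter is absorbed, which proves \eqref{wsob} on $[0,t_1]$.

We may choose $t_1$ with $M(t_1)\in H^2\subset L^\infty$. Then $\|\Phi(t_1)\|_{L^\infty}<1$, and $(\mathrm{R1})$ gives $w\ge c$ on $[t_1,T]$. On this interval \eqref{wsob} follows from the unweighted embedding.

\medskip\noindent Step 3 (Pointwise bounds): Let $s_0:=\artanh\Phi$ and $\gamma:=\artanh\phi-s_0$. By \eqref{comparable}, $c|\gamma|\le|\Gamma|\le C|\gamma|$. We have
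\[
\psi=\int_0^\gamma\tanh'(s_0+s)\,ds,\qquad\Lambda=\theta\Big(\gamma-\frac\psi w\Big),\qquad we^{-2|s|}\le\tanh'(s_0+s)\le we^{2|s|}.
\]
It follows that
\begin{equation}\label{pointwise}
\psi^2+\sqrt w\,|\Lambda|\le C\sqrt w\,\Gamma^2e^{C|\Gamma|}.
\end{equation}
The quantity $F(\phi)-F(\Phi)-F'(\Phi)\psi+\frac a2\psi^2$ is at least $\frac{\hat\alpha}2\psi^2$. By \eqref{comparable} it is also at least $c\int_0^\gamma s\tanh'(s_0+s)\,ds\ge cw\Gamma_1^2$. Since $|(K\star\psi,\psi)|\le C\|\psi\|\|\psi\|_{V^{-1}}$, we deduce
\begin{equation}\label{coercive}
cX^2\le\RR+C\|\psi\|_{V^{-1}}^2+\eps^2.
\end{equation}

\noindent Step 4 (The nonlinear remainder): We claim that
\begin{equation}\label{key}
\|\Gamma\|_{H^1}\le C(X+Z),\qquad\|\psi\|_{L^4}^2+\|\sqrt w\,\Lambda\|\le CX(X+Z).
\end{equation}
The identity $\Gamma=\nu+K\star\psi$ gives $\|\nabla\Gamma\|\le C(X+Z)$. By \eqref{Gamma},
\[
|\overline\Gamma|\le C\min\{|\overline\Gamma|,1\}\le C(\Gamma_1+|\Gamma-\overline\Gamma|).
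\]
Multiply by $\sqrt w$ and take $L^2$-norms. As $\|\sqrt{w(t)}\|$ is continuous and positive on $[0,T]$, the first claim follows.

For the second we use a level set iteration of De Giorgi--Stampacchia type. Write $R:=\|\Gamma\|_{H^1}$. Inequality \eqref{wsob} with $f=\Gamma_1^2$ gives $\|\sqrt w\,\Gamma_1^2\|\le CXR$. This controls the right-hand side of \eqref{pointwise} on $\{|\Gamma|\le2\}$. For $i\ge1$ let
\[
B_i:=\{|\Gamma|>i\},\qquad p_i:=\int_{B_i}w\,dx,\qquad q_i:=|B_i|+\int_{B_i\setminus B_{i+1}}|\nabla\Gamma|^2dx.
\]
Then $p_1\le X^2$ and $\sum_{i\ge1}q_i\le R^2$. Inequality \eqref{wsob} with $f=\min\{(|\Gamma|-i)_+,1\}$ gives $p_{i+1}\le Cp_iq_i$. By the inequality of arithmetic and geometric means, $p_{i+1}\le X^2(CR^2/i)^i$. On $B_{i+1}\setminus B_{i+2}$ the factor $\Gamma^4e^{2C|\Gamma|}$ grows at most geometrically in $i$. Since $R\le C$ by \eqref{Gamma},
\[
\int_{B_2}w\,\Gamma^4e^{2C|\Gamma|}\,dx\le X^2\sum_{i\ge1}\Big(\frac{C'R^2}i\Big)^i\le CX^2R^2 .
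\]
Together with \eqref{pointwise} and the first claim, this proves \eqref{key}.

\medskip\noindent Step 5 (Conclusion): Let
\[
\beta:=1+\|\bY\|_{H^2}+\|\pd_t\bY\|+\|M\|_{H^2}+\|w^{-1/2}\pd_t\Phi\|\in L^2(0,T).
\]
Ladyzhenskaya's inequality gives $\|\bY\|_{W^{1,4}}^2+\|\nabla M\|_{L^4}^2\le C\beta$ and $\|\bz\|_{L^4}^2\le CX(X+Z)$. By \eqref{flux} and \eqref{key}, $\|\bj-\hat\bj\|+\|\pd_t\psi\|_{V^{-1}}\le C(X+Z)$. Hence
\begin{align*}
|I_1|+|I_6|&\le C\|\pd_t\bY\|(\|\psi\|_{L^4}+\eps)\|\bz\|_{L^4}+\|w^{-1/2}\pd_t\Phi\|\|\sqrt w\,\Lambda\|\le C\beta X(X+Z),\\
|I_2|+|I_3|+|I_5|&\le C\big(\|\bY\|_{W^{1,4}}+\|\nabla M\|_{L^4}\big)\big(\|\bz\|_{L^4}+\|\psi\|_{L^4}+\eps\big)(X+Z)\\
&\le C(\beta X)^{1/2}(X+Z)^{3/2},
\end{align*}
and $\big|\frac d{dt}\|\psi\|_{V^{-1}}^2\big|\le CX(X+Z)$. From \eqref{rel}, \eqref{coercive} and Young's inequality we obtain
\[
X(t)^2+\int_0^tZ^2\,ds\le C\eps^2+C\int_0^t\beta^2X^2\,ds .
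\]
Gronwall's lemma bounds $X$ in $L^\infty(0,T)$ and $Z$ in $L^2(0,T)$ by $C\eps$. The bound for $\mu-M=\Gamma-K\star\psi$ follows from \eqref{key}.
\end{proof}

\begin{remark}[Nonpolar limit]\label{rem:etar}
Let $\eta_r$ be constant and $\omega_0=0$. Take as reference solution the strong solution of the nAGG model with the same densities, and zero micro-rotation. Theorem \ref{thm:2D} bounds the squared error by $C\eta_r^2$, in place of $C\eta_r$ in \cite[Theorem 6.1]{CL2}. The choice $\hat\rho_1=\hat\rho_2$ improves the comparison with the nonlocal Model H in \cite[Theorem 6.2]{CL2} in the same way.

The order is optimal whenever $\bU\not\equiv\bm0$. Indeed, suppose that $\omega/\eta_r\to0$ in $L^2(Q)$ along a sequence $\eta_r\to0$. This quotient is bounded in $L^2(0,T;H^1)$ by Theorem \ref{thm:2D}, so it tends weakly to zero there. Moreover $\bj$ is bounded in $L^2(Q)$, and $(\bu,\phi)\to(\bU,\Phi)$ in $L^2(Q)$. Dividing \eqref{model:w} by $\eta_r$ and passing to the limit in the sense of distributions gives $\curl\bU=0$, and hence $\bU=\bm0$.
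\end{remark}

\end{document}
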